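\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{The Possible Spectra of Non-Selfadjoint Operators\\ with Double Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

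\begin{abstract}
We determine which eigenvalue distributions are compatible with the symbol of a non-selfadjoint semiclassical operator with a doubly characteristic point, in dimension $d\geq2$ and at any distance $h^\delta$, $0\le\delta<1$, from the critical value. On compact parts of the pseudospectrum the only constraint is Weyl's inequality for the determinant: every distribution obeying it is produced by a perturbation of norm $\BigO(h^\infty)$. For a Baire generic symbol no perturbation is needed, and all of these distributions occur along sequences $h\to0$.
\end{abstract}

\section{Introduction and Statement of Results}

\subsection{Prior Results on Spectra and Resolvents}

Let $P=p^w(x,hD_x)$ act on $L^2(\R^d)$, and suppose that the complex symbol $p$ vanishes to second order at the origin, with an elliptic quadratic part $q$. In a disc $\{|z|\le Ch\}$ the spectrum of $P$ is well understood. It lies close to the spectrum of $q^w(x,hD_x)$, computed by J. Sj\"ostrand \cite{Sj74}, and the eigenvalues have asymptotic expansions determined by the Taylor series of $p$; see \cite{HPS}, and \cite{Ma} for recent resolvent estimates in this region.

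J. Viola \cite{Vi} proved that, away from the eigenvalues of $q^w$, the resolvent remains $\BigO(h^{-1-\gamma})$ in the larger disc
\[
|z|\le \frac{h}{C_\gamma}\Big(\frac{\log\frac1h}{\log\log\frac1h}\Big)^{1/d}.
\]
Where such a bound holds, no perturbation of size $\BigO(h^\infty)$ can create an eigenvalue. He also pointed out that polynomial bounds are in general impossible when $|z|\sim h^\delta$ with $\delta<1$, because of the quasimodes of \cite{Da,Zw01,DSZ,PS}. This leaves open what the symbol does say about the spectrum at these distances.

Three kinds of partial answer are available. First, analyticity can make the spectrum rigid. For analytic symbols with $d=1$, the eigenvalues in a fixed neighborhood of $0$ obey a Bohr--Sommerfeld rule \cite{Hi,HZ,Re}. For quadratic symbols in any dimension, sharp exponential resolvent bounds are given in \cite{HSV}. Second, M. Hager and J. Sj\"ostrand \cite{Ha,HS} showed that a small random perturbation distributes the eigenvalues according to the Weyl measure $p_*(dx\,d\xi)$. Third, there is a constraint valid for all operators: the logarithm of the determinant of $P-z$ is asymptotically at most $(2\pi h)^{-d}\int\log|p-z|$, see \cite{MS,HS}. This is a semiclassical form of H. Weyl's inequality between eigenvalues and singular values \cite{We}.

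For matrices, A. Horn \cite{Ho} proved that Weyl's inequalities are the only restriction on the eigenvalues once the singular values are given. We prove a converse of this kind for semiclassical operators, where far more is given, namely the operator itself up to $\BigO(h^\infty)$. We know of no earlier result that characterizes the possible limiting distributions.

\subsection{Hypotheses on Symbol}\label{sHyp}

Throughout, $d\geq2$ and $X=(x,\xi)\in\R^{2d}$. As in \cite{Vi}, the symbol $p$ is bounded with all its derivatives, and
\begin{equation}\label{eHyp}
\Re p(X)>0\ \text{ for }X\neq0,\qquad c_\infty:=\liminf_{|X|\to\infty}\Re p(X)>0,\qquad p=q+\BigO(|X|^3),
\end{equation}
where $q$ is a quadratic form with positive definite real part.

Fix $\delta\in[0,1)$. The \emph{model symbol} $\fp$ at scale $h^\delta$ and the spectral region $\Omega$ are
\[
\fp=p,\quad\Omega=\{\Re z<c_\infty\}\quad\text{if }\delta=0;\qquad\qquad \fp=q,\quad\Omega=\C\quad\text{if }\delta>0.
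\]
For an operator $T$ close to $P$, the eigenvalue distribution at this scale is the measure
\[
\langle\sigma_h(T),f\rangle=(2\pi h^{1-\delta})^d\sum_{z\in\operatorname{Spec}T}f(z/h^\delta),\qquad f\in C_0(\Omega),
\]
eigenvalues being counted with algebraic multiplicity. Convergence of measures always means convergence against compactly supported continuous functions.

The Weyl measure is $\mu=\fp_*(dX)$, restricted to $\Omega$. Quasimodes exist at the points of the open set
\[
G=\Omega\cap\big\{\fp(X):\ \{\Re\fp,\Im\fp\}(X)<0\big\},\qquad \{a,b\}=a'_\xi\cdot b'_x-a'_x\cdot b'_\xi .
\]
By Stokes' formula the bracket has mean zero on regular fibers of $\fp$. So $G$ contains every regular value on whose fiber the bracket is not identically zero. In particular, if $\delta>0$ and $q^w$ is not normal, then $G$ is a dense open cone in the range of $q$. We shall sometimes assume that
\begin{equation}\label{eR}
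d\Re\fp\wedge d\Im\fp\neq0\quad\text{almost everywhere on }\fp^{-1}(G).
\end{equation}
This holds whenever $\fp$ is real analytic, hence always when $\delta>0$.

We call a positive measure $\nu$ on $\Omega$ \emph{dominated} if
\begin{equation}\label{eDom}
\nu=\mu-\frac1{2\pi}\Delta v,\qquad v\in L^1_{\rm loc}(\Omega),\qquad v\geq0,\qquad v=0\text{ outside }\fp(\R^{2d}).
\end{equation}
The function $v$ is determined by $\nu$, and $v\ge0$ will turn out to be Weyl's inequality. Let $\mathcal A(\fp)$ be the set of dominated measures for which $v$ has compact support in $G$.

\subsection{Main Theorems and Structure of Paper}

\begin{theorem}\label{tMain}
Let $d\geq2$ and $0\le\delta<1$, and let $p$ be as in Section \ref{sHyp}.
\begin{enumerate}
\item[(a)] If $h_j\to0$ and $\|R_j\|=o(h_j^\delta)$, then $\sigma_{h_j}(P+R_j)$ has convergent subsequences, and every limit is dominated.
\item[(b)] Assume \eqref{eR}. For every $\nu\in\mathcal A(\fp)$ there are finite rank operators $R_h$ with $\|R_h\|=\BigO(h^\infty)$ such that $\sigma_h(P+R_h)\to\nu$ as $h\to0$.
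\end{enumerate}
\end{theorem}

Part (a) is essentially known and is included for completeness. The new statement is (b). Together they give an exact criterion.

\begin{corollary}\label{cIff}
Assume \eqref{eR}. Let $K\subset G$ be compact with connected complement, and let $\nu$ be a positive measure on $\Omega$ equal to $\mu$ outside $K$. Then $\nu$ is the limit of $\sigma_h(P+R_h)$ for some $R_h=\BigO(h^\infty)$ if and only if $\nu(K)=\mu(K)$ and
\begin{equation}\label{eIff}
\int_K\log|z-\zeta|\,d\nu(\zeta)\le\int_K\log|z-\zeta|\,d\mu(\zeta)\qquad\text{for all }z\in\C.
\end{equation}
\end{corollary}

\begin{example}
Let $\lambda$ be any finite positive measure with compact support in $G$, and let $\chi$ be a radial mollifier with small support. The density of $\mu$ is locally bounded below on $G$, so $\nu=\mu+c(\lambda-\lambda*\chi)$ is positive for small $c>0$. It lies in $\mathcal A(\fp)$ by the mean value inequality for the logarithmic potential of $\lambda$. Thus a positive proportion of the eigenvalues can be made to accumulate at a point, on a prescribed curve, or on a Cantor set.
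\end{example}

The perturbations in Theorem \ref{tMain} depend on $h$. For most symbols they can be dispensed with. Let $\mathcal X$ be the set of $p\in1+\mathcal S(\R^{2d})$ satisfying \eqref{eHyp}. It is open in a closed affine subspace of $1+\mathcal S$, so it is a Baire space.

\begin{theorem}\label{tGeneric}
Let $d\geq2$ and $0\le\delta<1$. There is a residual set of $h$-independent symbols $p\in\mathcal X$ with the following property: for every $\nu\in\mathcal A(\fp)$ there is a sequence $h_j\to0$ such that
\[
\sigma_{h_j}\big(p^w(x,h_jD_x)\big)\longrightarrow\nu .
\]
In particular, for these symbols the eigenvalues have no limiting distribution in any open subset of $G$.
\end{theorem}

So the Weyl law, which is typical under random perturbations, fails for generic symbols in the sense of category, and so does every other law. One residual set serves for any countable family of scales $h^\delta$.

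\begin{remark}
We do not treat $d=1$, nor dominated measures for which the support of $v$ reaches the boundary of $G$. The perturbations are smoothing operators, and we make no claim about perturbations by potentials.
\end{remark}

The proof of Theorem \ref{tMain}(b) starts from eigenvalues distributed according to $\mu$ and moves them in many small steps. Each step uses up a Jordan block of length close to $h^{-d}$, which is built from quasimodes beforehand. Such a block amplifies an exponentially small perturbation enough to replace a batch of eigenvalues by any other batch with smaller logarithmic potential. The replacement is a quantitative form of pole assignment in control theory \cite{Wo}. Joining short chains into long ones by weak links is familiar from the approximation theory of nilpotent operators \cite{He}.

In Section \ref{sDet} we prove Theorem \ref{tMain}(a), together with a Weyl law for the quotient of $P$ by an invariant subspace. The Jordan blocks are constructed in Section \ref{sChains}. Section \ref{sMove} contains the linear algebra of a single step, and Section \ref{sProof} assembles these results.

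\section{General Bounds on Determinants}\label{sDet}

\subsection{Rescaling and Reduction to Matrices}

A dilation shows that $h^{-\delta}P$ is unitarily equivalent to $p_{\tilde h}^w(x,\tilde hD_x)$, where $\tilde h=h^{1-\delta}$ and $p_{\tilde h}(X)=h^{-\delta}p(h^{\delta/2}X)$. Until Section \ref{sGen} we work with the rescaled operator and write $h$ for $\tilde h$. We let $P$ denote $p_h^w(x,hD_x)$ plus an arbitrary operator of norm $\BigO(h^\infty)$, and we put $N=(2\pi h)^{-d}$. Then
\[
p_h\to\fp\ \text{ in }C^\infty_{\rm loc},\qquad |p_h|\le Ch^{-C},\qquad|\partial^\alpha p_h|\le C_\alpha\quad(|\alpha|\geq2).
\]
The parameter $h$ is always assumed small, and we use the standard calculus \cite{DS} freely.

Fix a convex open set $\Omega'\Subset\Omega$ that meets $\{\Re z<0\}$, and write $B_R=\{|X|<R\}$. There is $R_0$ such that $\Re(p_h-z)\geq2c>0$ outside $B_{R_0-2}$ for all $z\in\Omega'$. The sharp G\aa rding inequality gives, for some $\chi\in C_0^\infty(B_{R_0-1})$,
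\begin{equation}\label{eGarding}
\Re\langle(P-z)u,u\rangle\geq c\|u\|^2-C\|\chi^wu\|\,\|u\|,\qquad z\in\Omega'.
\end{equation}
Let $\Pi=1_{[0,R_0^2]}(x^2+(hD_x)^2)$ and $\Pi^\perp=1-\Pi$. Then $\operatorname{rank}\Pi=N(\vol B_{R_0}+o(1))$, $P\Pi$ and $\Pi P$ are $\BigO(1)$, and $\chi^w\Pi^\perp=\BigO(h^\infty)$. Hence, if $T=P+R$ with $\|R\|$ small, then $\Pi^\perp T\Pi^\perp-z$ has a bounded inverse on $\ker\Pi$. The eigenvalues of $T$ in $\Omega'$ are therefore the zeros, with multiplicity, of the determinant of the Schur complement
\begin{equation}\label{eSchur}
M(z)=\Pi T\Pi-z-\Pi T\Pi^\perp(\Pi^\perp T\Pi^\perp-z)^{-1}\Pi^\perp T\Pi\quad\text{on }\Ran\Pi .
\end{equation}

Let $\varphi_X$ be the normalized Gaussian coherent state at $X$, so that $\tr\Theta=N\int\langle\Theta\varphi_X,\varphi_X\rangle\,dX$. For bounded $X$,
\begin{equation}\label{eCoh}
(P-p_h(X))\varphi_X=\BigO(h^{1/2}),\qquad(P-p_h(X))^*\varphi_X=\BigO(h^{1/2}).
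\end{equation}
The Hermite degree of $\varphi_X$ has a Poisson distribution. So $\Pi^\perp\varphi_X=\BigO(h^\infty)$ for $|X|\le R_0-h^{1/4}$, while $\Pi\varphi_X=\BigO(h^\infty\langle X\rangle^{-\infty})$ for $|X|\geq R_0+h^{1/4}$. The trace formula then gives
\begin{equation}\label{eHS}
\|\Pi^\perp P\Pi\|_{HS}^2+\|\Pi P\Pi^\perp\|_{HS}^2=\BigO(Nh^{1/4}).
\end{equation}
For selfadjoint $H$ and real $\lambda$, the spectral theorem gives
\begin{equation}\label{eLip}
\|(g(H)-g(\lambda))u\|\le\Lip(g)\,\|(H-\lambda)u\|.
\end{equation}
Taking $u=\Pi\varphi_X$ and $A=\Pi P\Pi$, we obtain for $z\in\Omega'$
\begin{equation}\label{eTrace}
N^{-1}\tr g\big((A-z)^*(A-z)\big)=\int_{B_{R_0}}g(|p_h-z|^2)\,dX+\BigO\big(h^{1/2}\Lip g+h^{1/4}\sup|g|\big),
\end{equation}
where $g$ is considered on a fixed bounded interval. Finally, for a square matrix $M$ and $t>0$ we set
\[
F_t(M)=\tfrac12\log\det(M^*M+t^2)\geq\log|\det M|,\qquad K_t(M)=t^2\tr(M^*M+t^2)^{-1}.
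\]
Both are $t^{-1}$-Lipschitz for the trace norm, since the singular values satisfy $\sum|s_j(M)-s_j(M')|\le\|M-M'\|_{\rm tr}$.

\begin{proof}[Proof of Theorem \ref{tMain}(a)]
After rescaling, $\|R\|\to0$. By \eqref{eHS}, $\|M(z)-(A-z)\|_{\rm tr}=o(N)$. Put $u_h=N^{-1}\log|\det M(z)|$. For each fixed $t$, \eqref{eTrace} gives, uniformly on $\Omega'$,
\[
u_h(z)\le N^{-1}F_t(M(z))=\tfrac12\int_{B_{R_0}}\log(|\fp-z|^2+t^2)\,dX+o(1).
\]
Suppose $z\notin\fp(\R^{2d})$. A parametrix on $\supp\chi$ and \eqref{eGarding} show that $(T-z)^{-1}=\BigO(1)$, so $M(z)^{-1}=\BigO(1)$. Then $N^{-1}F_t(M(z))-u_h(z)=\BigO(t^2)$, and hence $u_h(z)\to\phi(z):=\int_{B_{R_0}}\log|\fp-z|\,dX$.

By compactness for subharmonic functions \cite[Theorem 4.1.9]{Hor}, a subsequence of $u_h$ converges in $L^1_{\rm loc}(\Omega')$ to some $u\le\phi$, with equality outside the range of $\fp$. The eigenvalue distributions $\Delta u_h/2\pi$ converge to $\Delta u/2\pi$, so \eqref{eDom} holds on $\Omega'$ with $v=\phi-u$. Since $v$ is determined by the limit measure, we conclude by exhausting $\Omega$.
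\end{proof}

\subsection{A Weyl Law on a Quotient}

The next proposition supplies the eigenvalues that will be moved. The method, random regularization of the determinant, is that of \cite{Sn,HS}. We need a version that respects an invariant subspace.

\begin{proposition}\label{pWeyl}
Let $k\geq1$. Suppose that $P_1=P+R_1$ leaves a subspace $\cH\subset\Ran\Pi$ invariant, where $\|R_1\|\le h^k$ and $R_1=0$ on $\cH^\perp$. Suppose that $\Pi_\cH\varphi_X=\BigO(h^\infty)$ for $X\in B_{R_0}\setminus\mathcal B$, where $\Pi_\cH$ is the orthogonal projection onto $\cH$ and $\vol\mathcal B\to0$.

Then there is $R_2=\Pi R_2\Pi$, vanishing on $\cH$, with $\|R_2\|\le h^k$ and the following property. The eigenvalues $\zeta_j$ of $P_1+R_2$ on $L^2/\cH$ satisfy $N^{-1}\sum f(\zeta_j)\to\int f\,d\mu$ for $f\in C_0(\Omega')$, and
\begin{equation}\label{eSupply}
N^{-1}\sum_jf(\zeta_j)\geq\int_{\R^{2d}\setminus\mathcal B}f(p_h(X))\,dX-Ch^{1/12}\|f\|_{C^2},\qquad0\le f\in C_0^2(\Omega').
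\end{equation}
\end{proposition}

\begin{proof}
Put $t=h^{1/12}$, and let $D$ be the compression of $P$ to $\mathcal W=\Ran\Pi\ominus\cH$. The operator induced on $L^2/\cH$ is the compression of $P$ to $\mathcal W\oplus\ker\Pi$. Let $M(z)$ be its Schur complement on $\mathcal W$, formed as in \eqref{eSchur}. By \eqref{eHS},
\begin{equation}\label{eMD}
\|M(z)-(D-z)\|_{\rm tr}=\BigO(Nh^{1/4}).
\end{equation}
The operator $(D-z)^*$ is the restriction of $(\Pi P_1\Pi-z)^*$ to $\mathcal W$. So the min-max principle gives $K_t(D-z)\le K_t(\Pi P_1\Pi-z)$. From \eqref{eTrace} and \eqref{eMD} we deduce
\begin{equation}\label{eKt}
\int_{\Omega'}K_t(M(z))\,dL(z)\le CNh^{1/6}\log\tfrac1h .
\end{equation}

Let $\mathcal G$ be a matrix on $\mathcal W$ with independent standard complex Gaussian entries, and let $\varkappa=h^{k+2d}$. For any matrix $M$ with singular values $s_j$,
\[
\mathbb E\log|\det(M+\varkappa\mathcal G)|\geq\sum_j\log\max(s_j,c\varkappa).
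\]
Indeed, by unitary invariance we may take $M$ diagonal. The off-diagonal part of $\mathcal G$ has a rotation invariant law, so by subharmonicity deleting it does not increase the expectation. What remains is the case of $1\times1$ matrices, which follows from Jensen's formula. The right-hand side above is at least $F_t(M)-C\log(1/h)K_t(M)$, as one sees by treating $s_j\geq t$ and $s_j<t$ separately.

Put $u(z)=\log|\det(M(z)+\varkappa\mathcal G)|$. By \eqref{eKt}, the nonnegative random variable
\[
\int_{\Omega'}\big(F_t(M(z)+\varkappa\mathcal G)-u(z)\big)\,dL(z)
\]
has expectation $\BigO(Nh^{1/6}\log^2h)$. Also $\mathbb E\|\mathcal G\|_{HS}=\BigO(N)$. By Markov's inequality we can fix $\mathcal G$ so that both quantities are at most four times their means. We take $R_2=\varkappa\mathcal G$, extended by zero. Then \eqref{eMD} gives $\|u-F_t(D-\cdot)\|_{L^1(\Omega')}=\BigO(Nh^{1/12})$, so
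\begin{equation}\label{eCompare}
N^{-1}\sum f(\zeta_j)=\int f\tau\,dL+\BigO(h^{1/12})\|f\|_{C^2},\qquad\tau(z):=\frac{\Delta_zF_t(D-z)}{2\pi N}.
\end{equation}

Let $H=(D-z)^*(D-z)+t^2$ and $\tilde H=(D-z)(D-z)^*+t^2$. Differentiating, we find
\[
\tau(z)=\frac{t^2}{\pi N}\tr(H^{-1}\tilde H^{-1})=\frac{t^2}\pi\int\|H^{-1/2}\tilde H^{-1/2}\Pi_{\mathcal W}\varphi_X\|^2\,dX .
\]
Let $\mathcal U=B_{R_0-h^{1/4}}\setminus\mathcal B$. For $X\in\mathcal U$ we have $\Pi_{\mathcal W}\varphi_X=\varphi_X+\BigO(h^\infty)$, and this vector satisfies \eqref{eCoh} with $D$ in place of $P$. Applying \eqref{eLip} twice, we get for bounded $z$
\[
\tau(z)\geq\int_{\mathcal U}\frac{t^2\,dX}{\pi(|p_h(X)-z|^2+t^2)^2}-Ch^{1/2}t^{-4}.
\]
The kernel $t^2/\pi(|z|^2+t^2)^2$ has integral $1$ and first moment $\BigO(t)$. With \eqref{eCompare} this proves \eqref{eSupply}.

It also shows that every limit of $\tau\,dL$ is at least $\fp_*(1_{B_{R_0}}dX)$. But $\tau\geq0$ has total mass $N^{-1}\dim\mathcal W\le\vol B_{R_0}+o(1)$. So $\tau\,dL$ converges to that measure, which equals $\mu$ on $\Omega'$.
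\end{proof}

\section{Long Jordan Chains}\label{sChains}

From now on we use the parameters
\begin{equation}\label{eParam}
\epsilon=\frac1{200(d+3)},\qquad r=h^\epsilon,\qquad m_1=\lceil r^{-3}\rceil .
\end{equation}
A Jordan chain for an operator $E$ at $z_0$ is a family $g_1,\dots,g_L$ with $(E-z_0)g_i=g_{i-1}$, where $g_0=0$. We want chains that satisfy
\begin{equation}\label{eJ}
\|g_i^*\|\,\|g_{i'}\|\le\Gamma\Lambda^{i-i'},\qquad1\le i\le i'\le L,
\end{equation}
where the stars denote dual basis functionals. Up to the factor $\Gamma$, such a chain behaves like $\Lambda$ times a nilpotent shift.

\begin{proposition}\label{pChains}
Let $k\geq1$, and let $Y$ be a compact set on which $\{\Re\fp,\Im\fp\}<0$. There are constants $c_0,C_0>0$, a function $\chi\in C_0^\infty(B_{C_0})$ and an integer $L\asymp Nr^{2d+3}$ with the following property. For every $X_0\in Y$ there are a subspace $\cH_0\subset L^2$ and an operator $E:\cH_0\to\cH_0$ such that, uniformly in $X_0$:
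\begin{enumerate}
\item[(i)] $\|P|_{\cH_0}-E\|\le h^{k+1}$, and $\big(1-\chi((\cdot-X_0)/r)^w\big)\Pi_{\cH_0}=\BigO(h^\infty)$;
\item[(ii)] $\cH_0$ has a basis consisting of $m_1$ Jordan chains for $E$ at $z_0=p_h(X_0)$, each of length $L$. Each satisfies \eqref{eJ} with $\Lambda=c_0r$ and $\Gamma=e^{C_0/h}$, the dual basis being taken in $\cH_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The real and imaginary parts of $dp_h(X_0)$ have negative bracket. After an affine symplectic change of variables, whose linear part stays in a bounded set, we have $X_0=0$ and $dp_h(0)=b(x_1+i\xi_1)/\sqrt2$ with $b\asymp1$, $b>0$. We pass to the Bargmann representation. There $(x_j+i\xi_j)/\sqrt2$ is quantized by $h\partial_{y_j}$, its adjoint is multiplication by $y_j$, and the monomials $y^\alpha/(\alpha!h^{|\alpha|})^{1/2}$ are orthonormal.

Let $n=\lfloor r^2/h\rfloor$. Let $\mathcal P_n$ be the space of polynomials of degree at most $n$, and let $\tau_n$ be the orthogonal projection onto it. We shall take $\cH_0\subset\mathcal P_n$. After the dilation $X=r\tilde X$ the semiclassical parameter is $h/r^2$, and $\tau_n$ is the spectral projection of the harmonic oscillator on a bounded interval. This gives the second assertion in (i).

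Let $p_0$ be the Taylor polynomial of $p_h$ of degree $j_0$, where $\epsilon j_0\geq k+2$. The symbols $r^{-j_0-1}(p_h-p_0)(r\tilde X)$ are bounded in $S(\langle\tilde X\rangle^{j_0+1})$, so $\|(P-p_0^w)\tau_n\|=\BigO(h^{k+2})$. It therefore suffices to consider
\[
p_0^w-z_0=b\,h\partial_{y_1}+Q.
\]
Here $Q$ is a linear combination, with bounded coefficients, of products of between $2$ and $j_0$ factors $y_j$ and $h\partial_{y_j}$.

\emph{Step 1: norms.} For $s>0$, let $\|\cdot\|_s$ be the $\ell^1$ norm in the basis $\varepsilon^s_\alpha=(sy/h)^\alpha/\alpha!$. We have
\[
h\partial_{y_j}\varepsilon^s_\alpha=s\,\varepsilon^s_{\alpha-e_j},\qquad y_j\varepsilon^s_\alpha=\frac{h(\alpha_j+1)}s\,\varepsilon^s_{\alpha+e_j},\qquad\|\varepsilon^s_\alpha\|^2=\frac{(s^2/h)^{|\alpha|}}{\alpha!}.
\]
We fix $\theta=e^{-20d}$ and $s=\theta r$, and we use both $\|\cdot\|_s$ and $\|\cdot\|_r$. For either norm, $Q=\BigO(r^2)$ on $\mathcal P_n$. Moreover
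\begin{equation}\label{eNorms}
\|\varepsilon^s_\alpha\|_r=\theta^{|\alpha|},\qquad\|\varepsilon^s_\alpha\|\le\theta^{|\alpha|}e^{dn},\qquad\|f\|_r\le(n+1)^{d/2}\|f\|\quad(f\in\mathcal P_n).
\end{equation}
The last inequality holds because $\|\varepsilon^r_\alpha\|\geq1$ for $|\alpha|\le n$.

\emph{Step 2: short chains.} Put $Z=(bs)^{-1}\tau_{n-1}(p_0^w-z_0)$, acting on $\mathcal P_n$. The map $f\mapsto(s^{-1}h\partial_{y_1}f,\,f|_{y_1=0})$ is an isometry for $\|\cdot\|_s$, from $\mathcal P_n$ onto the $\ell^1$ sum of $\mathcal P_{n-1}$ and $\mathcal P_n|_{y_1=0}$. The map $f\mapsto(Zf,f|_{y_1=0})$ differs from it by $\BigO(r)$, so it has an inverse of norm at most $2$.

Let $M=\lfloor n/10\rfloor$. For $0\le j<M$ and $\beta=(0,\beta_2,\dots,\beta_d)$ with $|\beta|\le M$, define $f_{j\beta}\in\mathcal P_n$ by
\[
Zf_{j\beta}=\tau_{n-1}f_{j-1,\beta},\qquad f_{0\beta}|_{y_1=0}=\varepsilon^s_\beta,\qquad f_{j\beta}|_{y_1=0}=0\quad(j\geq1),
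\]
with $f_{j\beta}=0$ for $j<0$. Then $\|f_{j\beta}\|_s\le2^M$. The error
\[
(p_0^w-z_0)f_{j\beta}-bs\,f_{j-1,\beta}=(1-\tau_{n-1})(Qf_{j\beta}-bs\,f_{j-1,\beta})
\]
also has $\|\cdot\|_s$ norm at most $2^M$, and it contains only monomials of degree at least $n$. Since $2^Me^{dn}\le\theta^{-M}$, \eqref{eNorms} gives
\begin{equation}\label{eShort}
\|f_{j\beta}\|\le\theta^{-M},\qquad\|(p_0^w-z_0)f_{j\beta}-bs\,f_{j-1,\beta}\|\le\theta^{9M}.
\end{equation}

We claim that, for $f=\sum c_{j\beta}f_{j\beta}$,
\begin{equation}\label{eIndep}
\|c\|_1:=\sum|c_{j\beta}|\le\theta^{-3M}\|f\|.
\end{equation}
For the norm $\|\cdot\|_r$, the operator $Z$ is bounded by $2/\theta$, and $\|Zf_{j\beta}-f_{j-1,\beta}\|_r\le2^M\theta^n$. Hence $\|Z^if_{j\beta}-f_{j-i,\beta}\|_r\le M(4/\theta)^M\theta^n$ for $i<M$. Restricting $Z^if$ to $y_1=0$, we obtain
\[
\theta^M\sum_\beta|c_{i\beta}|\le(2/\theta)^M\|f\|_r+M(4/\theta)^M\theta^n\|c\|_1 .
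\]
We sum over $i$ and absorb the last term, using $n\geq10M$. The last inequality of \eqref{eNorms} then gives \eqref{eIndep}.

\emph{Step 3: joining the chains.} There are $\asymp n^{d-1}$ indices $\beta$, and $n^{d-1}\gg m_1$ because $d\geq2$. Form $m_1$ disjoint groups of indices, all of the same size $\asymp n^{d-1}/m_1$. Let $\cH_0$ be spanned by the corresponding $f_{j\beta}$. In each group, list the short chains one after another as $f_1,\dots,f_L$. Then $L\asymp n^d/m_1\asymp Nr^{2d+3}$.

Define $(E-z_0)f_1=0$ and $(E-z_0)f_i=\omega_if_{i-1}$ for $i>1$. Here $\omega_i=bs$ inside a short chain, and $\omega_i=bs\,\theta^{6M}$ when $f_i$ begins a new one. By \eqref{eShort} and \eqref{eIndep}, $\|p_0^w|_{\cH_0}-E\|=\BigO(\theta^{2M})=\BigO(h^\infty)$. This completes the proof of (i).

The vectors $g_i=f_i/(\omega_2\cdots\omega_i)$ form a Jordan chain. Among $i'-i$ consecutive weights, at most $1+(i'-i)/M$ are of the second kind. Therefore
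\[
\|g_i^*\|\,\|g_{i'}\|\le\frac{\theta^{-4M}}{\omega_{i+1}\cdots\omega_{i'}}\le\theta^{-10M}(bs\theta^6)^{i-i'},
\]
which proves (ii).
\end{proof}

\section{Moving Eigenvalues}\label{sMove}

The following lemma makes no assumption on the conditioning of the eigenvalues being moved. This is what allows us to apply it repeatedly.

\begin{lemma}\label{lMove}
Let $A$ be an operator on a Hilbert space of dimension $N_0$. Let $\mathcal E$ be spanned by a Jordan chain for $A$ at $z_0$ that satisfies \eqref{eJ}, with $\Lambda\le1$. Let $a_1,\dots,a_m$ be distinct eigenvalues of $A$ on the quotient by $\mathcal E$, and let $b_1,\dots,b_m$ be complex numbers. Assume that all these points lie in $\{|z-z_0|\le\Lambda/4\}$. Put $\mathsf a(z)=\prod(z-a_j)$ and $\mathsf b(z)=\prod(z-b_j)$, and suppose that
\begin{equation}\label{eW}
\max_{|z-z_0|=\Lambda/2}\Big|\frac{\mathsf a(z)}{\mathsf b(z)}\Big|\le W,\qquad\max_j\Big|\frac{\mathsf b(a_j)}{\mathsf a'(a_j)}\Big|\le W,\qquad\Gamma W\le2^{L/8}.
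\end{equation}
Then there is $R$ with $\|R\|\le CN_0^3(1+\|A\|)2^{-L/4}$, where $C$ is an absolute constant, such that
\[
\det(z-A-R)=\det(z-A)\,\frac{\mathsf b(z)\,\mathsf e(z)}{\mathsf a(z)\,(z-z_0)^L}
\]
for some monic polynomial $\mathsf e$ of degree $L$.
\end{lemma}

Thus the $a_j$ are replaced by the $b_j$, control of $L$ eigenvalues is lost, and all other eigenvalues stay exactly where they were.

\begin{proof}
We may take $z_0=0$; the norm of $A$ will enter only through its block from $\mathcal E^\perp$ to $\mathcal E$. Extend $g_1^*$ by zero on $\mathcal E^\perp$, and call the extension $\lambda$. For $f\in\mathcal E$,
\[
\lambda\big((z-A)^{-1}f\big)=z^{-L}\beta_f(z),\qquad\beta_f(z):=\sum_ig_i^*(f)z^{L-i}.
\]
Choose unit vectors $u_j\in\mathcal E^\perp$ such that $f_j:=(A-a_j)u_j$ lies in $\mathcal E$.

We first add to $A$ the operator $u\mapsto\varkappa\langle u,e\rangle g_L/\|g_L\|$, where $\varkappa=2^{-L/4}$ and $e$ is in the unit ball of $\mathcal E^\perp$. This changes neither $A|_{\mathcal E}$ nor the quotient operator. It adds the constant $\varkappa\langle u_j,e\rangle/\|g_L\|$ to $\beta_{f_j}$. If $e$ is uniformly distributed, the law of $\langle u_j,e\rangle$ has density at most $N_0/\pi$. By a union bound we can choose $e$ so that, after this change,
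\begin{equation}\label{eBeta}
|\beta_{f_j}(a_j)|\geq\frac{\varkappa}{2N_0\|g_L\|}\quad\text{for all }j .
\end{equation}

Put
\[
y_j=\sum_{i<i'}g_i^*(f_j)\,a_j^{\,i'-i-1}g_{i'},\qquad\text{so that}\qquad\beta_{y_j}(z)=\frac{\beta_{f_j}(z)-\beta_{f_j}(a_j)}{z-a_j}.
\]
By \eqref{eJ} and $|a_j|\le\Lambda/4$, we have $\|y_j\|\le2L\Gamma\Lambda^{-1}(1+\|A\|)$. Since $(z-A)^{-1}u_j=(z-a_j)^{-1}(u_j+(z-A)^{-1}f_j)$, we obtain
\begin{equation}\label{ePole}
\lambda\big((z-A)^{-1}(u_j-y_j)\big)=\frac{\beta_{f_j}(a_j)}{z^L(z-a_j)}.
\end{equation}

Now divide polynomials: $z^L\mathsf a=\mathsf b\,\mathsf e+\mathsf s$, with $\deg\mathsf s<m$. For $|z|<\Lambda/2$,
\[
\mathsf e(z)=\frac1{2\pi i}\oint_{|\zeta|=\Lambda/2}\frac{\zeta^L\mathsf a(\zeta)}{\mathsf b(\zeta)}\,\frac{d\zeta}{\zeta-z},
\]
so $|\mathsf e(a_j)|\le2W(\Lambda/2)^L$. Consequently
\[
\frac{\mathsf s(z)}{\mathsf a(z)}=\sum_j\frac{c_j}{z-a_j},\qquad c_j=-\frac{\mathsf b(a_j)\mathsf e(a_j)}{\mathsf a'(a_j)},\qquad|c_j|\le2W^2(\Lambda/2)^L .
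\]
Let $u=\sum_jc_j(u_j-y_j)/\beta_{f_j}(a_j)$. By \eqref{ePole}, adding the rank one operator $u\otimes\lambda$ to $A$ multiplies $\det(z-A)$ by
\[
1-\lambda\big((z-A)^{-1}u\big)=1-\frac{\mathsf s}{z^L\mathsf a}=\frac{\mathsf b\,\mathsf e}{z^L\mathsf a}.
\]
Finally, $\|\lambda\|\|g_L\|\le\Gamma\Lambda^{1-L}$ by \eqref{eJ}. With \eqref{eBeta} this gives
\[
\|u\|\,\|\lambda\|\le CN_0^3(1+\|A\|)\,\varkappa^{-1}\Gamma^2W^22^{-L}\le CN_0^3(1+\|A\|)2^{-L/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorems}\label{sProof}

Let $w_\fp(z)$ be the integral of the Liouville measure $dX/(d\Re\fp\wedge d\Im\fp)$ over the regular part of $\fp^{-1}(z)$. By the coarea formula $\mu\geq w_\fp\,dL$, with equality on $G$ when \eqref{eR} holds. The function $w_\fp$ is positive on $G$. By the implicit function theorem, $w_\fp(z)$ is jointly lower semicontinuous in $z$ and in $\fp\in C^1_{\rm loc}$. We call $v$ \emph{strict} for $\fp$ if
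\[
v\in C_0^\infty(G),\qquad v\geq0,\qquad\Delta v<2\pi w_\fp\ \text{ on }\supp v .
\]

\subsection{Prescribing the Distribution}

\begin{proposition}\label{pStrict}
Let $v$ be strict, with $\supp v\subset\Omega'$, and let $k\geq1$. There are finite rank operators $R_h=\BigO(h^k)$ such that the eigenvalue distribution of $P+R_h$ converges to $\mu-\Delta v/2\pi$ on $\Omega'$.

Suppose in addition that a subspace $\mathcal K\supset\Ran\Pi$ reduces $P$, and that $P|_{\mathcal K^\perp}$ has no spectrum in $\Omega'$. Then one can take $R_h=\Pi_{\mathcal K}R_h\Pi_{\mathcal K}$.
\end{proposition}

\begin{proof}
Put $w_0=(\Delta v/2\pi)_+$. By lower semicontinuity there are $\eta>0$ and a compact neighborhood $K\subset G\cap\Omega'$ of $\supp v$ such that $w_{p_h}\geq w_0+2\eta$ on $K$ for small $h$.

By the implicit function theorem and compactness, there is a compact set $Y$, on which the bracket is negative, with the following properties for $z\in K$. The set $Y\cap p_h^{-1}(z)$ has $(2d-2)$-dimensional measure at least $c>0$, and its intersection with any ball of radius $\BigO(r)$ has measure $\BigO(r^{2d-2})$. We apply Proposition \ref{pChains} to $Y$, and we keep its notation.

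Using a partition of unity, write $v=\sum_l\psi_l$, where $\psi_l\geq0$ is supported in $\{|z-z_l|<\Lambda/8\}$ and $|\Delta\psi_l|\le Cr^{-2}$. The $z_l$ are $\BigO(r^{-2})$ points of $K$, taken from a lattice of mesh $\asymp r$. Put
\[
f_l=\frac{\Delta\psi_l}{2\pi m_1}=\BigO(r),\qquad\ell=r^{2d+4}.
\]
We cut $\C$ into squares $S$ of side $\ell$.

\emph{Step 1: the Jordan blocks.} Choose points $X_l\in Y\cap p_h^{-1}(z_l)$ one at a time, at mutual distances at least $3C_0r$. This is possible because only $\BigO(1)$ earlier points come within $3C_0r$ of $Y\cap p_h^{-1}(z_l)$, and each excludes a set of measure $\BigO(r^{2d-2})=o(1)$.

Let $\cH_l$ and $E_l$ be given by Proposition \ref{pChains} at $X_l$. By the localization in (i), the map $(u_l)\mapsto\Pi\sum u_l$ is an isometry on $\bigoplus\cH_l$ up to $\BigO(h^\infty)$. Let $\cH$ be its image, and transport $\bigoplus E_l$ to an operator $E$ on $\cH$. Then $R_1=(E-P)\Pi_\cH$ has norm at most $h^k$, and $P_1=P+R_1$ agrees with $E$ on $\cH$.

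Thus $P_1$ has $m_1$ Jordan chains at each $z_l$, and $J=\BigO(r^{-5})$ chains in all. They satisfy \eqref{eJ}, with the dual basis taken in $\cH$, after $\Gamma$ is doubled. Note that
\begin{equation}\label{eDim}
\dim\cH=JL=\BigO(Nr^{2d-2})=o(N).
\end{equation}

\emph{Step 2: a stock of eigenvalues.} We apply Proposition \ref{pWeyl}, with $\mathcal B$ the union of the balls $B(X_l,2C_0r)$. The map $p_h$ is uniformly a submersion on these balls, and their images have bounded overlap. So $(p_h)_*(1_{\mathcal B}\,dX)$ has density $\BigO(r^{2d-2})$.

Given a square $S\subset K$, we use \eqref{eSupply} with a function $0\le f\le1$ that vanishes within $r\ell$ of $\C\setminus S$, equals $1$ at distance $2r\ell$ from it, and has $\|f\|_{C^2}=\BigO((r\ell)^{-2})$. By \eqref{eParam}, $h^{1/12}(r\ell)^{-2}=o(\ell^2)$. Hence $P_2=P_1+R_2$, acting on $L^2/\cH$, has at least $N\int_S(w_0+\eta)\,dL$ eigenvalues in $S$ at distance at least $r\ell$ from $\partial S$.

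Let $\mathcal V$ be the sum of $\cH$ and the generalized eigenspaces of $P_2$ for the eigenvalues in $K$. It is invariant, and $\dim\mathcal V=\BigO(N)$. All further perturbations act in $\mathcal V$ and vanish on $\mathcal V^\perp$, so they do not affect the spectrum on $L^2/\mathcal V$. In the situation of the last assertion of the proposition, $R_1$ and $R_2$ act in $\mathcal K$ and $\mathcal V\subset\mathcal K$, so that assertion will follow.

Put the operator on $\mathcal V\ominus\cH$ in triangular form, using an orthonormal basis. By changing the diagonal entries by at most $h^k$, we make them pairwise $h^{k+d}$-separated; an area count shows that there is room. We call these eigenvalues the \emph{stock}. Each square $S\subset K$ contains at least $N\int_S(w_0+\eta)\,dL$ of them.

\emph{Step 3: the moves.} We make $m_1$ rounds. Each round consists of one move for every $l$, and each move uses a new chain at $z_l$.

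For the move at $z_l$, round the numbers $N\int_S(f_l)_\pm\,dL$ up or down to integers $n_S^\pm$ in such a way that $\sum_Sn_S^+=\sum_Sn_S^-$. This is possible since $\int f_l\,dL=0$. In each square $S$, select $n_S^+$ points $a_j$ of the stock and $n_S^-$ new points $b_j$. The new points are chosen $h^{k+d}$-separated from each other and from the stock. After the move, the $b_j$ replace the $a_j$ in the stock.

The stock never runs out. Before any move, the sum of the functions $f_l$ already used is $\vartheta\Delta v/2\pi+\BigO(r)$ for some $\vartheta\in[0,1]$, and this is at most $w_0+\BigO(r)$. So each $S\subset K$ contains at least $N\ell^2(\eta-Cr)-2J$ points of the stock. This exceeds $n_S^+\le CNr\ell^2+1$.

We now verify \eqref{eW}. Compare $\sum\log|z-a_j|$ with $N\int\log|z-\zeta|(f_l)_+(\zeta)\,dL(\zeta)$, and likewise for the $b_j$ and $(f_l)_-$. The squares at distance at least $\ell$ from $z$ contribute an error
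\[
\BigO\Big(N\ell\int\frac{|f_l(\zeta)|}{|z-\zeta|}\,dL(\zeta)+\ell^{-2}\log\frac1h\Big)=\BigO(N\ell).
\]
If $|z-z_l|=\Lambda/2$, no other squares contribute. If $z=a_j$, the remaining squares contain $\BigO(N\ell^2)$ of the other points. By separation they contribute $\BigO(N\ell^2\log(1/h))$, as does the integral over those squares. Since $\int\log|z-\zeta|f_l(\zeta)\,dL(\zeta)=\psi_l(z)/m_1$, we find
\[
\log\Big|\frac{\mathsf a(z)}{\mathsf b(z)}\Big|=\BigO(N\ell)\quad(|z-z_l|=\Lambda/2),\qquad\log\Big|\frac{\mathsf b(a_j)}{\mathsf a'(a_j)}\Big|=-\frac{N\psi_l(a_j)}{m_1}+\BigO(N\ell).
\]
As $\psi_l\geq0$, we may take $W=e^{CN\ell}$. This is the one place where the sign of $v$ is used. Since $L\asymp Nr^{2d+3}$ and $d\geq2$, we have $\log(\Gamma W)=\BigO(h^{-1}+N\ell)=o(L)$. So \eqref{eW} holds.

Let $\cH'$ be the span of the chains reserved for later moves. We apply Lemma \ref{lMove} to the current operator on $\mathcal V/\cH'\simeq\mathcal V\ominus\cH'$. The present chain still satisfies \eqref{eJ} there, because its dual functionals vanish on $\cH'$. We extend the resulting perturbation by zero on $\cH'$. The later chains are then untouched, and the new stock consists of eigenvalues on $\mathcal V/\cH'$. So the process can continue. The $J$ moves have total norm $\BigO(h^{-C}2^{-L/4})=\BigO(h^\infty)$.

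\emph{Step 4: the limit.} Let $f\in C_0^1(\Omega')$. After Step 2, the sum $N^{-1}\sum f(z)$ over all eigenvalues tends to $\int f\,d\mu$, by Proposition \ref{pWeyl} and \eqref{eDim}. A move at $z_l$ changes this sum by $-\int ff_l\,dL+\BigO(\ell+L/N)$. Now $m_1\sum_lf_l=\Delta v/2\pi$, and $J(\ell+L/N)\to0$. The limit is therefore $\mu-\Delta v/2\pi$.
\end{proof}

\begin{lemma}\label{lApprox}
Assume \eqref{eR}. Every $\nu\in\mathcal A(\fp)$ is a limit of measures $\mu-\Delta v'/2\pi$ with $v'$ strict.
\end{lemma}

\begin{proof}
Let $v$ be as in \eqref{eDom}, and put $K_0=\supp v$. Choose a compact neighborhood $K_1\subset G$ of $K_0$, and $c>0$ with $w_\fp\geq c$ on $K_1$. Fix a radial mollifier $\chi$ such that $K_0+\supp\chi$ lies in the interior of $K_1$.

Let $0<\tau<1$. Since $w_\fp$ is integrable and lower semicontinuous, there is a continuous function $w_1$ on $K_1$, with $c\le w_1\le w_\fp$, such that $\rho=(w_\fp-w_1)1_{K_0}$ satisfies $\|\rho\|_{L^1}\le\tau$ and $\rho*\chi\le\tau c/2$. Put
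\[
v_1=v+\log|\cdot|*(\rho*\chi-\rho).
\]
By the mean value property, the added term is nonnegative and supported in the interior of $K_1$. Its $L^1$ norm is $\BigO(\tau)$. Since $\Delta v/2\pi\le w_\fp1_{K_0}$, we have $\Delta v_1/2\pi\le w_1+\tau c/2$ on $K_1$. A sufficiently fine mollification $v'$ of $(1-\tau)v_1$ therefore satisfies $\Delta v'/2\pi<w_1$ on $K_1$, and it is strict. As $\tau\to0$, these functions tend to $v$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}(b)]
Take strict functions $v_j$ from Lemma \ref{lApprox}, and sets $\Omega'_j\supset\supp v_j$ exhausting $\Omega$. Apply Proposition \ref{pStrict} to $v_j$ and $\Omega'_j$ with $k=j$, and let $j=j(h)$ tend to infinity slowly enough. Undoing the rescaling preserves the bound $\BigO(h^\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cIff}]
Let $v$ be the right side of \eqref{eIff} minus the left side. If the masses agree and $v\geq0$, then $v$ is nonnegative and harmonic on $(\C\cup\{\infty\})\setminus K$, and it vanishes at $\infty$. So $v=0$ outside $K$, and Theorem \ref{tMain}(b) applies.

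Conversely, if $\nu$ is a limit, it is dominated by Theorem \ref{tMain}(a). The function $v$ in \eqref{eDom} is harmonic on the connected set $\Omega\setminus K$ and vanishes on an open subset of it. So $v$ is supported in $K$. Hence $\mu-\nu$ has total mass zero, and $v$ is its logarithmic potential. This gives \eqref{eIff} almost everywhere, and then everywhere by subharmonicity.
\end{proof}

\subsection{Generic Symbols}\label{sGen}

We return to the original semiclassical parameter.

\begin{lemma}\label{lSymbol}
Let $p\in\mathcal X$ with $p-1\in C_0^\infty$, and let $v$ be strict for its model symbol. Let $\Omega'$ be as in Section \ref{sDet}, with $\supp v\subset\Omega'$. Then there are symbols $p^h\in\mathcal X$, with $p^h-p=\BigO(h^\infty)$ in $\mathcal S$, such that
\[
\sigma_h\big((p^h)^w(x,hD_x)\big)\to\mu-\Delta v/2\pi\quad\text{on }\Omega'.
\]
\end{lemma}

\begin{proof}
Let $\Pi_1=1_{[0,R_1^2]}(x^2+(hD_x)^2)$, where $R_1\geq R_0$ and $\supp(p-1)\subset B_{R_1-1}$. The Weyl symbol of $P^\flat=1+\Pi_1(P-1)\Pi_1$ is $p+\BigO(h^\infty)$ in $\mathcal S$. We apply Proposition \ref{pStrict} to $P^\flat$ with $\mathcal K=\Ran\Pi_1$, letting $k$ tend to infinity slowly. This gives $R_h=\Pi_1R_h\Pi_1$, of norm $\BigO(h^\infty)$, such that $P^\flat+R_h$ has the required limit.

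Every Schwartz seminorm of the cross Wigner function of two Hermite functions of degree $\BigO(1/h)$ is bounded by a power of $1/h$. So the Weyl symbol $\tilde p$ of $P^\flat+R_h$ is also $p+\BigO(h^\infty)$ in $\mathcal S$.

It remains to restore the double characteristic. Let $b_\beta(X)=\chi(X)\,\beta\cdot X$, where $\chi\in C_0^\infty$ equals $1$ near $0$ and $\beta\in\C^{2d}$ is small. The Weyl symbol $\tilde p_\beta$ of $(1+b_\beta^w)^{-1}\tilde p^w(1+b_\beta^w)$ is holomorphic in $\beta$, and
\[
\tilde p_\beta=\tilde p+\tfrac hi\{p,b_\beta\}+\BigO(h|\beta|^2+h^2|\beta|)\quad\text{in }\mathcal S .
\]
The linear map $\beta\mapsto\nabla\{p,b_\beta\}(0)$ is invertible, because $p''(0)$ is. By the inverse function theorem there is $\beta=\BigO(h^\infty)$ with $\nabla\tilde p_\beta(0)=0$. Put $c=\tilde p_\beta(0)=\BigO(h^\infty)$ and $p^h=(\tilde p_\beta-c)/(1-c)$. Then $p^h\in\mathcal X$ for small $h$, and the eigenvalues have moved by only $\BigO(h^\infty)$.
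\end{proof}

\begin{proof}[Proof of Theorem \ref{tGeneric}]
First, \eqref{eR} holds on a residual set. For each $j$, the condition that $d\Re p\wedge d\Im p$ vanishes on a subset of $\overline{B_j}$ of volume less than $1/j$ is open. It is also dense. Indeed, with $b=(x_1^3+i\xi_1^3)e^{-|X|^2}$, the form $d\Re(p+sb)\wedge d\Im(p+sb)$ is a nonzero polynomial in $s\in\R$ for almost every $X$, and Fubini's theorem applies.

Choose a sequence $f_i\in C_0(\Omega)$ that determines convergence of positive measures. Choose also a countable set $\mathcal C$ of nonnegative functions in $C_0^\infty(\Omega)$ such that every nonnegative $v\in C_0^\infty(\Omega)$ is a $C^2$ limit of members of $\mathcal C$, supported in arbitrarily small neighborhoods of $\supp v$.

For $v\in\mathcal C$, let $\mathcal U_v$ be the set of $p\in\mathcal X$ such that $v$ is strict for the model symbol $\fp$. By lower semicontinuity it is open. Let $\mathcal U_{v,j}$ be the set of $p\in\mathcal X$ for which there is $h<1/j$ such that, for all $i\le j$,
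\[
h^{-\delta}\notin\supp f_i\qquad\text{and}\qquad\big|\langle\sigma_h(p^w)-\mu+\Delta v/2\pi,f_i\rangle\big|<1/j .
\]
Here $\mu$ is the Weyl measure of $\fp$. This set is open, because $\mu$ depends continuously on $p$, as do the eigenvalues of the compact operator $p^w-1$ for fixed $h$.

The symbols with $p-1\in C_0^\infty$ are dense in $\mathcal X$. So Lemma \ref{lSymbol} shows that $\mathcal U_v\subset\overline{\mathcal U_{v,j}}$. The sets
\[
\mathcal U_{v,j}\cup\big(\mathcal X\setminus\overline{\mathcal U_v}\big),\qquad v\in\mathcal C,\ j\geq1,
\]
are therefore open and dense. Let $p$ lie in all of them and satisfy \eqref{eR}.

If $v\in\mathcal C$ is strict for $\fp$, then $p\in\mathcal U_{v,j}$ for every $j$. So $\mu-\Delta v/2\pi$ is a limit of $\sigma_h(p^w)$ along a sequence $h\to0$. The set of such limits is closed. Every strict function is a $C^2$ limit of strict members of $\mathcal C$, so by Lemma \ref{lApprox} this set contains $\mathcal A(\fp)$.

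The last assertion of the theorem follows from the example in the introduction.
\end{proof}

\end{document}
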